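\documentclass{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
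\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cav}{Cav}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Controlled measure-valued martingales and the central limit theorem for games with incomplete information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$-stage zero-sum games with incomplete information on one side. Their values $v_n$ converge to the value $v$ of a control problem for measure-valued martingales (MVMs). We identify the limit of $\sqrt n\,(v_n-v)$ as the value of a second control problem for MVMs, whose running reward is an explicit function of the belief and of its Brownian part. The result holds for any number of states, including a continuum, for compact action sets and for time-dependent payoffs, whenever the uninformed player has a unique optimal action in the non-revealing games. For a scalar state it holds without this condition.

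We also show that some condition is needed. The limit fails to exist for a $5\times4$ matrix game with countably many states, and for a game with three states and compact action sets.
\end{abstract}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Games with asymmetric information are among the oldest sources of control problems whose state is a probability measure. A parameter $\theta$ with law $\mu$ is shown to one of two players. The other player learns about it only by watching her opponent, so her belief is a \emph{measure-valued martingale} (MVM) which he controls. \citet{AM} proved that the value $v_n$ of the $n$-stage zero-sum game converges to the concave envelope $v=\Cav u$ of the value $u$ of the non-revealing game, with an error $O(n^{-1/2})$. In continuous time, with time-dependent payoffs and a continuum of states, \citet{CR09,CR12} expressed the value as an optimisation problem over MVMs.

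These games are one of the motivations for the theory of controlled MVMs of \citet{CKLS}. That theory postulates that the MVM is driven by Brownian motion, and its authors suggest, in their Section~10.4, a variant of the game in which the control enters the running cost. We show that the original game already produces Brownian beliefs and a reward depending on the control. They appear in the second term of the expansion of $v_n$.

The problem of finding this term is about fifty years old. \citet{Zamir} gave a game with an error of exact order $n^{-1/2}$. \citet{MZ76} showed that in this game $\sqrt n\,(v_n-v)$ converges to the normal density evaluated at a quantile, and later treated $2\times2$ games with two states \citep{MZ95}. \citet{DM96a} considered square games which are \emph{almost fair}, meaning $u\equiv0$, and in which the informed player has a unique optimal action that is completely mixed and independent of the belief. He proved convergence provided that a certain nonlinear PDE has a regular solution; see also \citet{DM96b,DM99}. General priors were treated by \citet{DM10} and \citet{Gen13} in models where the gain at a stage depends on the increment of the belief but not on its position. A related limit for prediction with expert advice is due to \citet{DK}. \citet{San} showed that the error has exact order $n^{-1/2}$ in finite almost fair games where the optimal action of the uninformed player is unique and non-constant along a segment, and recorded the existence of the limit as an open problem.

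Our main result, Theorem~\ref{T_main}, is the expansion
\[
v_n=v+\frac{\Psi}{\sqrt n}+o\Big(\frac1{\sqrt n}\Big),\qquad
\Psi=\max\ \E\int_0^1\min_{y}\max_{x}\ \tr\sqrt{\Sigma_t^{1/2}\,Q(t,x,y)\,\Sigma_t^{1/2}}\dt .
\]
The outer maximum is over the MVMs that are optimal for $v$, and $\Sigma$ is the Brownian covariance of their mean. The mixed actions $x$ and $y$ are optimal in the non-revealing game at the current belief, and $Q$ is the covariance which the randomisation $x$ induces in the vector payoff. The game need not be almost fair, the prior need not be discrete, the payoff may depend on time, and nothing is assumed about solutions of a PDE. The lower bound holds for every game. The upper bound holds for every game with a scalar state. In higher dimension it holds under a continuity condition on the optimal actions of the uninformed player, which is implied by their uniqueness. In particular, the limit exists for all games in the class of \citet{DM96a}.

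Without such a condition the limit need not exist. Theorem~\ref{T_counter} gives almost fair counterexamples, one with finite action sets and one with three states. One case remains open: we do not know whether the limit always exists when the sets of states and actions are all finite, there are at least three states, and the continuity condition fails. Remark~\ref{R_finite} shows that our formula can be false in that case.

The running reward is in general discontinuous, and optimality for $v$ may confine the belief to a thin set. We therefore argue directly with martingales, and obtain the Hamilton-Jacobi-Bellman (HJB) equation afterwards. Two devices come from \citet{DM10} and \citet{Gen13}: pairing the belief with a noise generated by the actions, and coupling a random walk with Brownian motion. We also use the argument of \citet{Mills} for the derivative of the value of a game. The main additional ingredient is Lemma~\ref{L_tangent}, by which all saddle points give the same marginal payoff in the directions in which a martingale diffuses. It allows us to insert small revelations into an arbitrary optimal MVM without loss in the leading term.

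The paper is organised as follows. Section~\ref{S_game} describes the game, and Section~\ref{S_main} states the control problem and the main result. The two bounds are proved in Sections~\ref{S_lower} and~\ref{S_upper}, and the counterexamples are in Section~\ref{S_counter}. Section~\ref{S_appl} contains the HJB equation and explicit solutions. Appendix~\ref{S_app} proves the martingale representation of $v_n$.

\medskip
\noindent\textbf{Notation.}
\begin{itemize}
\item $\Pc(S)$ is the set of probability measures on $S$, with the weak topology.
\item $\preceq$ is the usual order on symmetric matrices, and $|\cdot|$ is the Euclidean or Frobenius norm.
\item For processes on $[0,1]$, `a.e.' and `in measure' refer to $\di t\otimes\P$.
\item Conditional expectations depending on a parameter are computed from regular conditional laws. Throughout, $\e=n^{-1/2}$.
\end{itemize}

\section{Repeated games and measure-valued martingales}\label{S_game}

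Fix a compact convex set $C\subset\R^d$ of diameter $D>0$, a prior $\mu\in\Pc(C)$, compact metric action sets $I$ and $J$, and a payoff
\[
l(\theta,t,i,j)=a_0(t,i,j)+\theta\cdot a(t,i,j),\qquad t\in[0,1].
\]
The functions $a_0$ and $a$ are continuous, and Lipschitz in $t$ uniformly in $(i,j)$. They are extended bilinearly to mixed actions $x\in\Pc(I)$ and $y\in\Pc(J)$. We fix a constant $L$ which bounds $|a|$ and, for $\theta\in C$, both $|l|$ and the Lipschitz constant of $l$ in $t$.

In the $n$-stage game, $\theta$ is drawn from $\mu$ and shown to Player~1 only. At stage $k=1,\dots,n$ the players simultaneously choose actions $i_k$ and $j_k$, which are then made public. Player~1 maximises, and Player~2 minimises,
\[
\E\Big[\frac1n\sum_{k=1}^n l(\theta,t_k,i_k,j_k)\Big],\qquad t_k=\frac{k-1}{n}.
\]

\begin{remark}
Affine dependence on $\theta$ is no restriction if there are finitely many states: identify them with the vertices of a simplex $C$. Nor is it a restriction if $I$ and $J$ are finite and the payoff is bounded and independent of time, whatever the set of states: let $\theta$ be the payoff matrix itself.
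\end{remark}

For $m\in\R^d$ put
\[
f(m,t,y)=\max_{i\in I}l(m,t,i,y),\qquad u(t,m)=\min_{y\in\Pc(J)}f(m,t,y).
\]
Thus $u(t,m)$ is the value of the \emph{non-revealing game} with payoff $l(m,t,\cdot,\cdot)$. Let $X(t,m)$ and $Y(t,m)$ be the sets of optimal mixed actions of Players~1 and~2 in that game. They are nonempty, convex and compact, and have closed graphs. We use the measurable maximum theorem, and the existence of dense sequences of Borel selections, without further comment \citep[Chapter~18]{AB}.

A \emph{plan} is a law of $(\theta,i_1,\dots,i_n)$ under which $\theta\sim\mu$. The following representation is essentially known \citep{DM10,Gen15}. A proof in our setting is given in Appendix~\ref{S_app}.

\begin{lemma}\label{L_rep}
The $n$-stage game has a value $v_n$, and
\begin{align}
v_n&=\sup\ \frac1n\sum_{k=1}^n\E\Big[\min_{y\in\Pc(J)}\E\big[l(\theta,t_k,i_k,y)\mid i_1,\dots,i_{k-1}\big]\Big]\label{eq_plan}\\
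&=\sup\ \frac1n\sum_{k=1}^n\E\Big[\min_{y\in\Pc(J)}\E\big[f(m_k,t_k,y)\mid\Gc_{k-1}\big]\Big].\label{eq_filt}
\end{align}
The first supremum is over plans. The second is over probability spaces carrying $\theta\sim\mu$ and a filtration $(\Gc_k)_{k=0}^n$, with $m_k=\E[\theta\mid\Gc_k]$.
\end{lemma}

We say that a plan \emph{guarantees} the corresponding sum in \eqref{eq_plan}.

\begin{definition}
An \emph{admissible MVM} is a process $\xi_t=\mathrm{Law}(\theta\mid\Fc_t)$, $t\in[0,1]$, where $\theta\sim\mu$ is defined on some filtered probability space satisfying the usual conditions. Its \emph{mean} is the c\`adl\`ag martingale $M_t=\E[\theta\mid\Fc_t]$. We write $\Sigma_t$ for a predictable version of the a.e.\ derivative of the quadratic variation matrix $[M]_t$, and $\sigma_t=\Sigma_t^{1/2}$.
\end{definition}

Jumps are allowed, and $\Fc_0$ need not be trivial. The matrix $\Sigma$ ignores the jumps and the singular continuous part of $[M]$, so it measures the Brownian part of $M$. Clearly
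\begin{equation}\label{eq_energy}
\E\int_0^1|\sigma_t|^2\dt\le D^2.
\end{equation}
The first order control problem is
\begin{equation}\label{eq_v}
v=\sup\Big\{\E\int_0^1u(t,M_t)\dt\colon \xi\text{ admissible}\Big\},
\end{equation}
and $\Mc^*$ denotes the class of its maximisers. For finitely many states and a time-independent payoff, $v$ is $\Cav u$ evaluated at the mean of $\mu$.

Given an admissible MVM and $s\in[0,1/n]$, take $\Gc_k=\Fc_{(s+k/n)\wedge1}$ in \eqref{eq_filt}. By Jensen's inequality the $k$-th term is at least $\E[u(t_k,M_{t_k+s})]$. Averaging over $s$ gives
\begin{equation}\label{eq_first}
v_n\ge v-L/n .
\end{equation}

\section{Control problem and main result}\label{S_main}

Let $Q(t,x,y)$ be the covariance matrix of the vector $a(t,i,y)$ when $i$ has law $x$. For positive semidefinite $\Sigma$ and $Q$ set
\begin{equation}\label{eq_F}
F(\Sigma,Q)=\tr\sqrt{\Sigma^{1/2}Q\,\Sigma^{1/2}}
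=\max\Big\{\tr Z\colon\begin{pmatrix}\Sigma&Z\\Z^\top&Q\end{pmatrix}\succeq0\Big\};
\end{equation}
for the second equality see \citet{OP}. The function $F$ is continuous and nondecreasing in each argument. Our running reward is the Borel function
\[
c(t,m,\Sigma)=\min_{y\in Y(t,m)}\ \max_{x\in X(t,m)}F\big(\Sigma,Q(t,x,y)\big),
\]
and the second order control problem is
\begin{equation}\label{eq_Psi}
\Psi=\sup\Big\{\E\int_0^1c(t,M_t,\Sigma_t)\dt\colon\xi\in\Mc^*\Big\}.
\end{equation}

\begin{remark}
The controlled MVMs of \citet{CKLS} satisfy $\di\xi_t(\varphi)=\Cov_{\xi_t}(\varphi,\rho_t)\,\di W_t$. For them $\Sigma_t=\Cov_{\xi_t}(\mathrm{id},\rho_t)\Cov_{\xi_t}(\mathrm{id},\rho_t)^\top$, so the reward is a function of time, the state $\xi_t$ and the control $\rho_t$.
\end{remark}

We need a second description of $c$. Let $\Kc$ be the compact convex set of laws $\gamma$ of pairs $(i,z)\in I\times\R^d$ with $\E[z]=0$ and $\E[zz^\top]\preceq\Id$. Write $\gamma_1$ for the law of $i$, and put
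\[
g(t,\sigma,\gamma,y)=\int(\sigma z)\cdot a(t,i,y)\,\gamma(\di i,\di z).
\]
This function is continuous, and affine in each of $\gamma$ and $y$.

\begin{lemma}\label{L_c}
With $\sigma=\Sigma^{1/2}$ we have $F(\Sigma,Q(t,x,y))=\max\{g(t,\sigma,\gamma,y)\colon\gamma\in\Kc,\ \gamma_1=x\}$, and
\begin{equation}\label{eq_c_dual}
c(t,m,\Sigma)=\max_{\gamma\in\Kc,\ \gamma_1\in X(t,m)}\ \min_{y\in Y(t,m)}g(t,\sigma,\gamma,y).
\end{equation}
In particular $0\le c\le L|\sigma|$, and $\Psi\le LD$.
\end{lemma}

\begin{proof}
Write $Q=Q(t,x,y)$. Since $z$ is centred, we may replace $a(t,i,y)$ in the definition of $g$ by $\bar a(i)=a(t,i,y)-a(t,x,y)$. The covariance of $\sigma z$ is at most $\Sigma$, so \eqref{eq_F} gives $g\le F(\Sigma,Q)$. Equality holds for $z=(\sigma Q\sigma)^{-1/2}\sigma\bar a(i)$, with the inverse taken on the range. The minimax theorem now gives \eqref{eq_c_dual}.
\end{proof}

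Define a continuous pseudometric on $\Pc(J)$ by $\varrho(y,y')=\max_{t,i}|a(t,i,y)-a(t,i,y')|$.

\begin{definition}\label{D_reg}
A point $(t,m)\in[0,1]\times C$ is \emph{regular} if, for every $y\in Y(t,m)$, the $\varrho$-distance from $y$ to $Y(t',m')$ tends to zero as $(t',m')\to(t,m)$ in $[0,1]\times C$. The game is \emph{regular} if, for every $\xi\in\Mc^*$, the point $(t,M_t)$ is regular a.e.\ on $\{\Sigma_t\ne0\}$.
\end{definition}

Since $Y$ has a closed graph, a point is regular whenever $Y(t,m)$ is a singleton. All points are regular if $a$ does not depend on $j$. The following is our main result.

\begin{theorem}\label{T_main}
For every game, $\Mc^*$ is nonempty and $\liminf_{n}\sqrt n\,(v_n-v)\ge\Psi$. If the game is regular, or if $d=1$, then
\[
\lim_{n\to\infty}\sqrt n\,(v_n-v)=\Psi,
\]
and the supremum in \eqref{eq_Psi} is attained. Moreover, under any plans which guarantee $v_n-o(n^{-1/2})$, the processes $t\mapsto\E[\theta\mid i_1,\dots,i_{\lfloor nt\rfloor}]$ are then tight in $L^2([0,1];\R^d)$, and each limit in law is the mean of a maximiser of \eqref{eq_Psi}.
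\end{theorem}

\begin{proof}
Proposition~\ref{P_compact} gives tightness and shows that $\Mc^*$ is nonempty. The lower bound is Theorem~\ref{T_lower}. The remaining claims follow by combining it with Theorem~\ref{T_upper}, applied within an arbitrary subsequence.
\end{proof}

\section{The lower bound}\label{S_lower}

\begin{theorem}\label{T_lower}
For every admissible MVM,
\[
\liminf_{n\to\infty}\sqrt n\,\Big(v_n-\E\int_0^1u(t,M_t)\dt\Big)\ge\E\int_0^1c(t,M_t,\Sigma_t)\dt .
\]
\end{theorem}

Fix an admissible MVM. Extend it and the payoff as constant in time after $t=1$. Split the continuous martingale part of $M$ according to the Lebesgue decomposition of its quadratic variation. After enlarging the space by an independent Brownian motion, which preserves $M_t=\E[\theta\mid\Fc_t]$, the absolutely continuous part is a Brownian integral \citep[Theorem~3.4.2]{KS}. Thus
\[
M_t=M_0+\int_0^t\sigma_s\,\di W_s+N_t,
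\]
where $W$ is a $d$-dimensional Brownian motion and $N$ is a square integrable martingale such that $V=\tr[N]$ has derivative zero a.e.

\begin{lemma}\label{L_blowup}
Let $R_{t,h}=M_{t+h}-M_t-\sigma_t(W_{t+h}-W_t)$. Then $\E\int_0^1|R_{t,h}|\dt=o(\sqrt h)$ as $h\downarrow0$.
\end{lemma}

\begin{proof}
We have $R_{t,h}=\int_t^{t+h}(\sigma_s-\sigma_t)\,\di W_s+N_{t+h}-N_t$. The squared $L^2(\di t\otimes\P)$-norm of the stochastic integral is $\int_0^h\E\int_0^1|\sigma_{t+r}-\sigma_t|^2\dt\,\di r$, which is $o(h)$ by continuity of translations in $L^2$. By Davis' inequality, $\E|N_{t+h}-N_t|$ is at most a constant times $\E[(V_{t+h}-V_t)^{1/2}]$. The functions $h^{-1/2}(V_{t+h}-V_t)^{1/2}$ tend to zero a.e.\ and are bounded in $L^2(\di t\otimes\P)$. Hence they tend to zero in $L^1$.
\end{proof}

\begin{lemma}\label{L_tangent}
For a.e.\ $(t,\omega)$, the vector $\sigma_t\,a(t,x,y)$ is the same for all $x\in X(t,M_t)$ and $y\in Y(t,M_t)$.
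\end{lemma}

\begin{proof}
Let $x_t,x'_t\in X(t,M_t)$ and $y_t,y'_t\in Y(t,M_t)$ be given by Borel selections. Optimality of $x_{t+h}$ and $y_t$ gives
\begin{align*}
u(t+h,M_{t+h})-u(t,M_t)&\le l(M_{t+h},t+h,x_{t+h},y_t)-l(M_t,t,x_{t+h},y_t)\\
&\le(M_{t+h}-M_t)\cdot a(t,x_{t+h},y_t)+Lh .
\end{align*}
In the same way, the left-hand side is at least $(M_{t+h}-M_t)\cdot a(t,x'_t,y'_{t+h})-Lh$. Translation is continuous for convergence in measure, so $x_{t+h}\to x_t$ and $y'_{t+h}\to y'_t$ in measure. Subtract the two bounds, divide by $\sqrt h$ and use Lemma~\ref{L_blowup}. It follows that the negative part of
\[
h^{-1/2}(W_{t+h}-W_t)\cdot\zeta_t,\qquad\zeta_t=\sigma_t\big(a(t,x_t,y_t)-a(t,x'_t,y'_t)\big),
\]
tends to zero in measure. Given $\Fc_t$, this variable is centred normal with variance $|\zeta_t|^2$, for every $h$. Hence $\zeta=0$ a.e. To conclude, let the selections run through dense sequences.
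\end{proof}

The next lemma is one half of the formula of \citet{Mills}.

\begin{lemma}\label{L_Mills}
Let $(i,Z)$ be a random element of $I\times\R^d$ such that $Z$ is integrable and the law $x$ of $i$ belongs to $X(t,m)$. Then
\[
\liminf_{\e\downarrow0}\frac1\e\Big(\min_{y\in\Pc(J)}\E[f(m+\e Z,t,y)]-u(t,m)\Big)\ge\min_{y\in Y(t,m)}\E[Z\cdot a(t,i,y)],
\]
and for each $\e$ the quotient on the left is at least $-L\,\E|Z|$.
\end{lemma}

\begin{proof}
Let $y_\e$ attain the minimum on the left. Then $f(m,t,y_\e)\le u(t,m)+2\e L\,\E|Z|$, so all limit points of $y_\e$ lie in $Y(t,m)$. Moreover
\[
\E[f(m+\e Z,t,y_\e)]\ge l(m,t,x,y_\e)+\e\,\E[Z\cdot a(t,i,y_\e)],
\]
and $l(m,t,x,y_\e)\ge u(t,m)$. Both claims follow.
\end{proof}

We now explain how a Gaussian increment can be revealed in $K$ steps of a prescribed shape.

\begin{lemma}\label{L_coupling}
For $K\in\N$ and $\gamma\in\Kc$ there is a law $\Q_\gamma$ of $(G,(i_k,z_k)_{k\le K})$, Borel in $\gamma$, with the following properties. The vector $G$ is centred normal with covariance $K\,\Id$, and the pairs $(i_k,z_k)$ are independent with law $\gamma$. If $\Hc_k$ is generated by the first $k$ pairs and $S_k=\E[G\mid\Hc_k]$, then
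\[
\frac1K\sum_{k=1}^K\E|S_k-S_{k-1}-z_k|\le\delta_K(\gamma),
\]
where $\delta_K(\gamma)\le2\sqrt d$ and $\delta_K(\gamma)\to0$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Let $G'$ be the sum of $z_1,\dots,z_K$ and of an independent centred normal vector, chosen so that $G'$ has covariance $K\,\Id$. Let $\delta_K(\gamma)$ be the Wasserstein-2 distance between the law of $G'/\sqrt K$ and the standard normal law. It is at most $2\sqrt d$. It tends to zero by the central limit theorem, since the second moments agree. Couple $G$ optimally with $G'$; this can be done measurably in $\gamma$ \citep[Corollary~5.22]{Vil}. The martingale $\E[G-G'\mid\Hc_k]$ has increments $S_k-S_{k-1}-z_k$. Their second moments therefore add up to at most $K\delta_K(\gamma)^2$, and the Cauchy-Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T_lower}]
Let $\gamma_t$ be a Borel function of $(t,M_t,\Sigma_t)$ attaining the maximum in \eqref{eq_c_dual}, and let $x_t$ be its first marginal. Fix $K$, and put $h=K/n$ and $T_n=h\lfloor n/K\rfloor$. Define
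\[
\Phi^n_t=\frac1K\sum_{k=1}^K\frac1\e\,\E^{\Q_\gamma}\Big[\min_y\E^{\Q_\gamma}\big[f(m+\e\sigma S_k,t,y)\mid\Hc_{k-1}\big]-u(t,m)\Big],
\]
evaluated at $(m,\sigma,\gamma)=(M_t,\sigma_t,\gamma_t)$.

\underline{Step~1.} We claim that
\begin{equation}\label{eq_blocks}
v_n\ge\E\int_0^{T_n}\big(u(t,M_t)+\e\Phi^n_t-L|R_{t,h}|\big)\dt-2Lh .
\end{equation}
Fix an offset $s\in[0,h)$ and group the stages into blocks of length $K$. To block $b=0,\dots,\lfloor n/K\rfloor-1$ we attach the time $t=s+bh$ and a uniform random variable $U_b$, independent of everything else. Let $\Fc'_t=\Fc_t\vee\sigma(U_0,\dots,U_{b-1})$ and $G=\sqrt n\,(W_{t+h}-W_t)$. Construct pairs $(i_k,z_k)_{k\le K}$ as measurable functions of $(\gamma_t,G,U_b)$, so that their joint law with $G$, given $\Fc'_t$, is $\Q_{\gamma_t}$.

These pairs are $\Fc'_{t+h}$-measurable. Hence $\Gc_{bK+k}=\Fc'_t\vee\Hc_k$, $0\le k<K$, defines a filtration, which we keep equal to $\Fc'_{s+T_n}$ from the end of the last block. Since $\E[\theta\mid\Fc'_{t+h}]=M_{t+h}$,
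\[
\E[\theta\mid\Fc'_t\vee\Hc_k]=M_t+\e\sigma_tS_k+\E[R_{t,h}\mid\Fc'_t\vee\Hc_k],\qquad 0\le k\le K.
\]
Insert this filtration into \eqref{eq_filt}. At the last stage of a block, convexity of $f$ allows us to replace the posterior mean by $\E[\theta\mid\Fc'_t\vee\Hc_K]$. The times of the stages in the block differ from $t$ by at most $h$, and $f$ is $L$-Lipschitz. So the block contributes at least
\[
h\,\E\big[u(t,M_t)+\e\Phi^n_t-L|R_{t,h}|-Lh\big].
\]
The stages after the last block contribute at least $-Lh$. Averaging over $s$ gives \eqref{eq_blocks}.

\underline{Step~2.} Fix $(t,\omega)$ as in Lemma~\ref{L_tangent}, and work under $\Q_{\gamma_t}$. The pair $(i_k,z_k)$ is independent of $\Hc_{k-1}$, so
\begin{align*}
\E\big[(\sigma_tS_k)\cdot a(t,i_k,y)\mid\Hc_{k-1}\big]\ge{}&S_{k-1}\cdot\sigma_ta(t,x_t,y)+g(t,\sigma_t,\gamma_t,y)\\
&-L|\sigma_t|\,\E\big[|S_k-S_{k-1}-z_k|\mid\Hc_{k-1}\big].
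\end{align*}
For $y\in Y(t,M_t)$, the first term on the right does not depend on $y$, by Lemma~\ref{L_tangent}, and it has mean zero. The second term is at least $c(t,M_t,\Sigma_t)$. Apply Lemma~\ref{L_Mills} conditionally on $\Hc_{k-1}$, with $Z=\sigma_tS_k$, and then Fatou's lemma. This gives
\[
\liminf_{n\to\infty}\Phi^n_t\ge c(t,M_t,\Sigma_t)-L|\sigma_t|\,\delta_K(\gamma_t),
\qquad\Phi^n_t\ge-L|\sigma_t|\sqrt{Kd}.
\]

\underline{Step~3.} For fixed $K$ we have $h=o(\e)$, and $\E\int_0^1|R_{t,h}|\dt=o(\e)$ by Lemma~\ref{L_blowup}. By \eqref{eq_blocks}, Step~2 and Fatou's lemma, the lower limit in the theorem is at least
\[
\E\int_0^1\big(c(t,M_t,\Sigma_t)-L|\sigma_t|\,\delta_K(\gamma_t)\big)\dt .
\]
Let $K\to\infty$ and use dominated convergence.
\end{proof}

\section{The upper bound}\label{S_upper}

For each $n$, fix a plan which guarantees $v_n-o(\e)$. Let $\Gc_k=\sigma(i_1,\dots,i_k)$, $m_k=\E[\theta\mid\Gc_k]$ and $\Delta_k=m_k-m_{k-1}$. For $t\in[t_k,t_{k+1})$ define $\tau^n_t=t_k$, $M^n_t=m_{k-1}$, $x^n_t=\mathrm{Law}(i_k\mid\Gc_{k-1})$, and
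\[
g^n_t(y)=\sqrt n\,\E[\Delta_k\cdot a(t_k,i_k,y)\mid\Gc_{k-1}],\qquad s^n_t=\sqrt n\,\E[|\Delta_k|\mid\Gc_{k-1}].
\]
Then
\begin{equation}\label{eq_s}
|g^n_t(y)|\le Ls^n_t,\qquad|g^n_t(y)-g^n_t(y')|\le\varrho(y,y')s^n_t,\qquad\E\int_0^1(s^n_t)^2\dt\le D^2 .
\end{equation}
The plan guarantees $\E\int_0^1(u(\tau^n_t,M^n_t)+\e\Gamma^n_t)\dt$, where
\[
\Gamma^n_t=\min_{y\in\Pc(J)}\Big\{\sqrt n\,\big(l(M^n_t,\tau^n_t,x^n_t,y)-u(\tau^n_t,M^n_t)\big)+g^n_t(y)\Big\}.
\]
Since $M^n$ is the mean of an admissible MVM, $\E\int_0^1u(\tau^n_t,M^n_t)\dt\le v+L/n$. Hence
\begin{equation}\label{eq_upper1}
\sqrt n\,(v_n-v)\le\E\int_0^1\Gamma^n_t\dt+o(1).
\end{equation}
For any $(t',m')\in[0,1]\times C$ and $y\in Y(t',m')$, the Lipschitz bounds on $l$ and $u$ give
\begin{equation}\label{eq_upper2}
\Gamma^n_t\le g^n_t(y)+2L\sqrt n\,\big(|t'-\tau^n_t|+|m'-M^n_t|\big).
\end{equation}
Finally, let $e^n_t=u(\tau^n_t,M^n_t)-\min_yl(M^n_t,\tau^n_t,x^n_t,y)\ge0$. We have $\e\Gamma^n_t\le\e Ls^n_t-e^n_t$, so \eqref{eq_first} and \eqref{eq_s} imply
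\begin{equation}\label{eq_upper3}
\E\int_0^1u(\tau^n_t,M^n_t)\dt\to v,\qquad\E\int_0^1e^n_t\dt\to0 .
\end{equation}

\subsection{Compactness}

Let $(y^r)_{r\ge1}$ be dense in $\Pc(J)$. Put $y^{n,r}_t=y^r$ for $r\ge1$, and let $y^{n,0}_t$ be a Borel selection from $Y(\tau^n_t,M^n_t)$. Write $g^{n,r}_t=g^n_t(y^{n,r}_t)$.

\begin{proposition}\label{P_compact}
The processes $M^n$ are tight in $L^2([0,1];\R^d)$. Every subsequence has a further subsequence along which the plans can be realised on one probability space, together with some $\xi\in\Mc^*$, so that the following hold.
\begin{enumerate}
\item $M^n_t\to M_t$ a.e.
\item For each $r\ge0$, $g^{n,r}$ converges weakly in $L^2(\di t\otimes\P)$ to a process $g^r$.
\item Almost everywhere, $g^0_t\le0$ on $\{\Sigma_t=0\}$, and $g^r_t\le\phi_t(y^r)$ for $r\ge1$, where
\[
\phi_t(y)=\max_{x\in X(t,M_t)}F\big(\Sigma_t,Q(t,x,y)\big).
\]
\end{enumerate}
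\end{proposition}

\begin{proof}
\underline{Step~1.} Introduce the martingales
\[
B^{n,r}_t=\e\sum_{k\le nt}\big(a(t_k,i_k,y^{n,r}_{t_k})-a(t_k,x^n_{t_k},y^{n,r}_{t_k})\big)
\]
and the processes $A^{n,r}_t=\int_0^tQ(\tau^n_s,x^n_s,y^{n,r}_s)\,\di s$ and $G^{n,r}_t=\int_0^tg^{n,r}_s\,\di s$. All are adapted to $(\Gc_{\lfloor nt\rfloor})$. Along the times $k/n$, the processes
\begin{equation}\label{eq_mgs}
B^{n,r},\qquad B^{n,r}(B^{n,r})^\top-A^{n,r},\qquad M^n\cdot B^{n,r}-G^{n,r}
\end{equation}
are martingales.

Orthogonality of increments gives $\E\int_0^{1-h}|M^n_{t+h}-M^n_t|^2\dt\le hD^2$. So $M^n$ is bounded in mean square in the Sobolev space $H^{1/4}$, and is therefore tight in $L^2$. The increments of $B^{n,r}$ are bounded by $2L\e$. Hence these processes have bounded fourth moments and are tight, with continuous limits. The processes $A^{n,r}$ are uniformly Lipschitz. By \eqref{eq_s}, the processes $G^{n,r}$ are tight in $C([0,1])$ and bounded in mean square. The measures $\di t\,x^n_t(\di i)$ lie in the compact set $\Pc([0,1]\times I)$.

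By Skorokhod's representation theorem we may assume, along a subsequence, that all these objects and the states $\theta^n$ converge almost surely. Denote the limits by $M$, $B^r$, $A^r$, $G^r$, $\di t\,x_t(\di i)$ and $\theta$. The actions can be carried along by extending the space. Along a further subsequence, $\int_0^1e^n_t\dt\to0$ almost surely, and $M^n_t\to M_t$ almost surely for all $t$ in a set $T\subset(0,1)$ of full measure. The processes $g^{n,r}$ are bounded in $L^2(\di t\otimes\P)$ and their primitives converge. So they converge weakly to $g^r=\di G^r/\di t$.

\underline{Step~2.} For $t\in T$, let $\Fc^0_t$ be generated by the values of $M$, $B^r$, $A^r$ and $G^r$, $r\ge0$, at times in $T\cap[0,t]$. By uniform integrability, $M_t=\E[\theta\mid\Fc^0_t]$ for $t\in T$, and the limits of \eqref{eq_mgs} are martingales along $T$. Let $(\Fc_t)$ be the usual augmentation. The c\`adl\`ag martingale $\E[\theta\mid\Fc_t]$ equals $M_t$ almost surely for all but countably many $t\in T$, and we use this version of $M$. It is the mean of an admissible MVM, which belongs to $\Mc^*$ by \eqref{eq_upper3}.

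The martingale properties pass to right limits. As $B^r$, $A^r$ and $G^r$ are continuous, we obtain $[B^r]=A^r$ and $\tr[M,B^r]=G^r$ on $[0,1)$. The a.e.\ derivative of the quadratic variation matrix of the pair $(M,B^r)$ is positive semidefinite. Thus \eqref{eq_F} gives
\begin{equation}\label{eq_KW}
g^r_t\le F(\Sigma_t,\dot A^r_t)\quad\text{a.e.}
\end{equation}
This proves the claim about $g^0$.

\underline{Step~3.} Let $r\ge1$. Integrate the inequality $l(M^n_t,\tau^n_t,x^n_t,y^r)\ge u(\tau^n_t,M^n_t)-e^n_t$ over an arbitrary time interval and let $n\to\infty$. We find that $l(M_t,t,x_t,y^r)\ge u(t,M_t)$ a.e. As $(y^r)$ is dense, $x_t\in X(t,M_t)$ a.e.

Similarly, for each rational vector $\beta$, the matrix $Q(\tau^n_t,x^n_t,y^r)$ is at most the second moment matrix of $a(\tau^n_t,\cdot,y^r)-\beta$ under $x^n_t$. In the limit,
\[
\dot A^r_t\preceq\int\big(a(t,i,y^r)-\beta\big)\big(a(t,i,y^r)-\beta\big)^\top x_t(\di i)\quad\text{a.e.}
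\]
Letting $\beta\to a(t,x_t,y^r)$ gives $\dot A^r_t\preceq Q(t,x_t,y^r)$. Together with \eqref{eq_KW}, this yields $g^r_t\le\phi_t(y^r)$.
\end{proof}

\subsection{Passage to the limit}

For $d=1$, regularity will be replaced by Lusin's theorem and a discrete form of the estimate of \citet[Chapter~2]{Kry}. Given $\eta>0$ and $n$ large, divide $C$ into intervals of equal length $\lambda\in[\eta\e/2,\eta\e]$. A \emph{cell} is the product of some $[t_k,t_{k+1})$ with one of these intervals.

\begin{lemma}\label{L_Krylov}
Let $d=1$, and let $O$ be a union of cells of total area at most $\delta$. For every $\Lambda>0$,
\[
\E\int_0^1s^n_t\,\one_O(t,M^n_t)\dt\le2\eta+\frac{2D}{\Lambda\eta}+D\sqrt{\Lambda\delta}.
\]
\end{lemma}

\begin{proof}
Let $(m'_k)$ be an independent copy of $(m_k)$. Jensen's inequality gives $\E|m_k-m'_{k-1}|\le\E|m_k-m'_k|$, so
\[
\sum_{k=1}^n\E\big[|m_k-m'_{k-1}|-|m_{k-1}-m'_{k-1}|\big]\le D .
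\]
Given $\Gc_{k-1}$ and $m'$, the $k$-th difference has nonnegative mean. If $m_{k-1}$ and $m'_{k-1}$ lie in the same interval, this mean is also at least $\e s_k-2\lambda\ge\e(s_k-2\eta)$, where $s_k=s^n_{t_k}$. Let $p_k$ be the conditional probability of that event given $\Gc_{k-1}$. Then $\sum_k\E[\e(s_k-2\eta)^+p_k]\le D$, and consequently
\[
\frac1n\sum_k\E\big[(s_k-2\eta)^+\one_{\{p_k\ge\Lambda\lambda\}}\big]\le\frac{D}{n\e\Lambda\lambda}\le\frac{2D}{\Lambda\eta}.
\]
The set $O$ consists of at most $n\delta/\lambda$ cells. Since $p_k$ is the probability of the interval containing $m_{k-1}$,
\[
\frac1n\sum_k\P\big((t_k,m_{k-1})\in O,\ p_k<\Lambda\lambda\big)\le\Lambda\delta .
\]
By \eqref{eq_s} and the Cauchy-Schwarz inequality, these events contribute at most $D\sqrt{\Lambda\delta}$.
\end{proof}

\begin{theorem}\label{T_upper}
Suppose that the game is regular or that $d=1$. Along the subsequence of Proposition~\ref{P_compact},
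\[
\limsup\sqrt n\,(v_n-v)\le\E\int_0^1c(t,M_t,\Sigma_t)\dt .
\]
\end{theorem}

\begin{proof}
Fix $\eta>0$. Let $y^*_t$ be a measurable minimiser of $\phi_t$ over $Y(t,M_t)$. Put $r(t)=0$ if $\Sigma_t=0$, and otherwise let $r(t)$ be the first $r\ge1$ with $\varrho(y^r,y^*_t)<\eta$. By compactness of $\Pc(J)$, this process takes finitely many values. By Lemma~\ref{L_c}, $\phi_t$ is $|\sigma_t|$-Lipschitz for $\varrho$. Hence Proposition~\ref{P_compact} and \eqref{eq_energy} give
\begin{equation}\label{eq_weak}
\lim\E\int_0^1g^{n,r(t)}_t\dt\le\E\int_0^1c(t,M_t,\Sigma_t)\dt+\eta D .
\end{equation}
It remains to compare $\Gamma^n_t$ with $g^{n,r(t)}_t$. By \eqref{eq_s} and \eqref{eq_upper2} we always have
\begin{equation}\label{eq_crude}
\Gamma^n_t\le g^{n,0}_t\le g^{n,r(t)}_t+2Ls^n_t .
\end{equation}

\underline{Regular games.} Let $E_n$ be the set of $(t,\omega)$ where $r(t)\ge1$ and $Y(\tau^n_t,M^n_t)$ contains no point within $\varrho$-distance $\eta$ of $y^{r(t)}$. Since $\xi\in\Mc^*$ and $M^n_t\to M_t$ a.e., regularity gives $\one_{E_n}\to0$ a.e. By \eqref{eq_s}, \eqref{eq_upper2} and \eqref{eq_crude},
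\[
\Gamma^n_t\le g^{n,r(t)}_t+\eta s^n_t+2Ls^n_t\one_{E_n}.
\]
The integral of the last term tends to zero, because $s^n$ is bounded in $L^2$. By \eqref{eq_upper1} and \eqref{eq_weak}, the claim holds up to an error $2\eta D$, and $\eta$ is arbitrary.

\underline{The case $d=1$.} Fix $\delta>0$. The map $Y$ is Borel with values in the closed subsets of $\Pc(J)$, equipped with the Hausdorff metric. By Lusin's theorem, its restriction to some compact set $S\subset[0,1]\times C$ is continuous, where the complement of $S$ has area at most $\delta$. Let $O_n$ be the union of the cells which do not meet $S$, and choose a point of $S$ in each of the other cells. When $(t,M^n_t)\notin O_n$, let $(t',m')$ be the point chosen in its cell.

Now let $E_n$ be the set where $r(t)\ge1$, $(t,M^n_t)\notin O_n$, and $Y(t',m')$ contains no point within $\varrho$-distance $\eta$ of $y^{r(t)}$. Suppose that $M^n_t\to M_t$ and that $(t,M^n_t)\notin O_n$ for infinitely many $n$. Then $(t,M_t)\in S$, and $Y(t',m')\to Y(t,M_t)$ along those $n$. So again $\one_{E_n}\to0$ a.e. This time \eqref{eq_upper2} and \eqref{eq_crude} give
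\[
\Gamma^n_t\le g^{n,r(t)}_t+\eta s^n_t+2L(\eta+\e)+2Ls^n_t\big(\one_{E_n}+\one_{O_n}(t,M^n_t)\big).
\]
By Lemma~\ref{L_Krylov}, the claim holds up to an error
\[
2\eta D+6L\eta+\frac{4LD}{\Lambda\eta}+2LD\sqrt{\Lambda\delta}.
\]
Let $\delta\to0$, then $\Lambda\to\infty$, and finally $\eta\to0$.
\end{proof}

\section{Non-existence of the limit}\label{S_counter}

Near an irregular point, Player~1 may profit from holding the belief at a small distance from that point, with the distance depending on $n$. We construct games where a suitable position is available for some horizons and not for others.

\begin{theorem}\label{T_counter}
There are games with time-independent payoff and $u\equiv0$ such that
\[
0=\liminf_{n\to\infty}\sqrt n\,v_n<\limsup_{n\to\infty}\sqrt n\,v_n ,
\]
of each of the following two kinds:
\begin{enumerate}
\item $|I|=5$, $|J|=4$, and there are countably many states;
\item $|I|=5$, $J$ is countable and compact, and there are three states.
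\end{enumerate}
\end{theorem}

\begin{proof}
\underline{Step~1: the games.} Let $b_\nu=2^{-3^\nu}$ for $\nu\ge1$, so that $b_{\nu+1}=b_\nu^3$. Let $\chi$ be the function on $[0,b_1]$ which equals $z^3$ at $0$ and at the points $b_\nu$, and is affine in between. It is convex and increasing, with slopes at most $1$.

In the first game the state is $\theta=(q,z,w)\in[0,1]^3$. Player~1 either passes, which gives payoff zero, or chooses $(s,r)\in\{-1,1\}\times\{0,1\}$. In the latter case the payoff is
\[
\begin{array}{c|ccc}
\text{action of Player 2}&j\in\{0,1\}&\mathsf L&\mathsf R\\ \hline
\text{payoff}&s(q-j)-w&\quad rz\quad&(1-r)z-r .
\end{array}
\]
Under the prior, $q$ is uniform on $\{0,1\}$ and independent of $(z,w)$. The pair $(z,w)$ equals $(0,0)$ with probability $1/2$, and $(b_\nu,b_\nu^3)$ with probability $2^{-\nu-1}$. By Jensen's inequality, every posterior mean satisfies $w\ge\chi(z)$.

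In the second game $\theta=(q,z)$ is uniform on the three points $(0,0)$, $(1,0)$ and $(1/2,b_1)$. Together with $j\in\{0,1\}$, Player~2 now chooses one of the affine pieces of $\chi$, or the zero function. The term $w$ in the payoff is replaced by the value of that function at $z$. Everything else is unchanged.

In both games $u\equiv0$. Indeed, Player~1 can pass, and Player~2 can choose $j\in\{0,1\}$ with mean $q$, together with the zero function in the second game.

\underline{Step~2: the lower limit.} Fix $b\in(0,b_1]$, and consider the $k$-th term of \eqref{eq_filt}. Let $q,z$ denote the first two coordinates of $m_{k-1}$, let $z'$ be the second coordinate of $m_k$, and let $\Delta=m_k-m_{k-1}$.

If $z\ge b$, let $y$ choose $j$ with mean $q$ and, in the second game, a piece which agrees with $\chi$ at $z$. Then
\[
f(m_k,y)\le\big(2|\Delta|-\chi(b)\big)^+\le|\Delta|^2/\chi(b).
\]
If $z<b$, let $y$ choose $\mathsf R$ with probability $2b$ and $\mathsf L$ otherwise. The payoff is $2bz'$ for $r=0$, and at most $z'-2b\le|\Delta|-b$ for $r=1$. Since $\chi(b)\le b$, we get $f(m_k,y)\le2bz'+|\Delta|^2/\chi(b)$, where $2bz'$ has conditional mean at most $2b^2$. Summing over $k$,
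\[
v_n\le2b^2+\frac{3}{n\chi(b)}.
\]
Take $b=2b_{\nu+1}=2b_\nu^3$. The slope of $\chi$ on $[b_{\nu+1},b_\nu]$ is at least $b_\nu^2$, so $\chi(b)\ge b_\nu^5$. For $n=b_\nu^{-11}$ we obtain $0\le\sqrt n\,v_n\le11\,b_\nu^{1/2}$, which tends to zero.

\underline{Step~3: the upper limit.} Let $\nu$ be large, $n=b_\nu^{-5}$ and $\delta=1/(8\lceil\sqrt n\rceil)$. We describe a filtration for \eqref{eq_filt}. In the first game, $\Gc_0$ reveals whether $z\in\{0,b_\nu\}$. In the second, it splits the mean between $(1/2,b_\nu)$ and $(1/2,b_1)$. In both cases there is an event of probability at least $1/2$ on which $m_0$ has first coordinate $1/2$ and second coordinate $z_*\in[2^{-\nu-1}b_\nu,b_\nu]$, and on which the term $w$, evaluated at $m_0$, is at most $b_\nu^3$.

On this event, let the first coordinate of $m_k$ perform a simple random walk with steps $\pm\delta$, absorbed at $1/4$ and $3/4$, while the other coordinates stay fixed. This is a sequence of posterior means. In the first game that is because $q$ is independent of $(z,w)$, and in the second because the walk stays in the triangle. By Doob's inequality, the walk is absorbed by time $n$ with probability at most $16n\delta^2\le1/4$.

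Before absorption, let $s$ be the sign of the current step, and independently let $r=1$ with probability $z_*/(1+2z_*)$. The conditional expected payoff is at least $\delta-b_\nu^3$ against $j\in\{0,1\}$, and equals $z_*^2/(1+2z_*)$ against $\mathsf L$ and $\mathsf R$. Since $\delta$ is of order $b_\nu^{5/2}$, both numbers exceed $\delta/2$ for large $\nu$. In all other cases the term in \eqref{eq_filt} is nonnegative, because Player~1 can pass. Hence $v_n\ge\frac12\cdot\frac34\cdot\frac\delta2$, and $\limsup\sqrt n\,v_n\ge3/128$.
\end{proof}

\begin{remark}\label{R_finite}
The formula of Theorem~\ref{T_main} can fail in an irregular game with three states and three actions for each player. Modify the second game by putting $w=z$, deleting $r$, and replacing $\mathsf L$ and $\mathsf R$ by one action which pays $z$ unless Player~1 passes. For $z>0$, passing is his only optimal action, so $c=0$. For $z=0$, the new action is optimal for Player~2, so $c\le\sqrt{\Sigma_{22}}$. The latter vanishes a.e.\ once the second coordinate of $M$ has reached zero. Thus $\Psi=0$. However, Step~3 with $z_*=\delta/2$ applies to all large $n$, and gives $\liminf\sqrt n\,v_n>0$.
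\end{remark}

\section{Applications}\label{S_appl}

In the first two subsections the payoff does not depend on time, $C$ is a $d$-dimensional simplex, and the prior is carried by its vertices. We write $\psi(p)$ for $\Psi$ when the prior has mean $p$. Every c\`adl\`ag $C$-valued martingale with mean $p$ is then the mean of an admissible MVM: draw a vertex $\theta$ with conditional mean $M_1$.

\subsection{The HJB equation}

For $r\in\R$ and a symmetric matrix $P$, define
\[
H(m,r,P)=\min\big\{\tau r-\tr(\Sigma P)-2\sqrt\tau\,c(m,\Sigma)\colon\tau\ge0,\ \Sigma\succeq0,\ \tau+\tr\Sigma=1\big\}.
\]
Since $c$ is homogeneous of degree $1/2$ in $\Sigma$, the inequality $H(m,r,P)\ge0$ is equivalent to
\begin{equation}\label{eq_super}
r-\tr(\Sigma P)\ge2c(m,\Sigma)\quad\text{for all }\Sigma\succeq0 .
\end{equation}
So $H(m,\psi,D^2\psi)=0$ is a normalised form of the HJB equation of \citet{CKLS} for $-\psi$, with discount rate $1/2$, cost $-c$, and unbounded vector-valued controls.

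\begin{theorem}\label{T_HJB}
Suppose that $u$ is affine on $C$, and that $X$ and $Y$ are continuous on $C$, for instance single-valued. Then $\sqrt n\,(v_n-u)\to\psi$ pointwise. In the interior of $C$, the function $\psi$ is a viscosity solution of $H(m,\psi,D^2\psi)=0$, and it is the smallest nonnegative concave viscosity supersolution.
\end{theorem}

\begin{proof}
The game is regular, every admissible MVM belongs to $\Mc^*$, and $c$ and $H$ are continuous. Convergence follows from Theorem~\ref{T_main}. Randomising at time zero shows that $\psi$ is concave, hence continuous in the interior.

\underline{Supersolution property.} Let $M$ be $m+\Sigma^{1/2}W$, stopped on leaving a small ball around the interior point $m$. At time $h$, split $M_h$ among the vertices of a fine triangulation. From each vertex, continue with an almost optimal martingale rescaled to $[h,1]$. Rescaling multiplies the reward by $\sqrt{1-h}$. Refining the triangulation, we get
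\[
\psi(m)\ge\E\Big[\int_0^hc(M_t,\Sigma_t)\dt+\sqrt{1-h}\,\psi(M_h)\Big].
\]
If a test function $\varphi$ touches $\psi$ from below at $m$, It\^o's formula and $h\downarrow0$ give \eqref{eq_super} with $r=\psi(m)$ and $P=D^2\varphi(m)$.

\underline{Minimality.} Let $w\ge0$ be a concave supersolution. Fix an interior point $p$ and $\lambda\in(0,1)$. By Alexandrov's theorem, $(w,D^2w)$ satisfies \eqref{eq_super} almost everywhere. The singular part of $D^2w$ is negative semidefinite. Hence, on $p+\lambda(C-p)$, the mollifications $w_\delta$ are concave and satisfy
\[
w_\delta(m)-\tr(\Sigma D^2w_\delta(m))\ge2c(m,\Sigma)-2\omega(\delta)\sqrt{\tr\Sigma},
\]
where $\omega(\delta)\to0$ as $\delta\to0$. Let $M$ be the mean of any admissible MVM for the prior with mean $p$, and put $M'=p+\lambda(M-p)$. Apply It\^o's formula to $\sqrt{1-t}\,w_\delta(M'_t)$. By concavity, the jumps and the singular part of the quadratic variation contribute nonpositive terms. The last inequality, with $\Sigma=(1-t)\lambda^2\Sigma_t$, then gives
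\[
w_\delta(p)\ge\lambda\,\E\int_0^1c(M'_t,\Sigma_t)\dt-\omega(\delta)D .
\]
Let $\delta\to0$ and $\lambda\to1$, and take the supremum over $M$, to obtain $w(p)\ge\psi(p)$.

\underline{Subsolution property.} Suppose that $\varphi$ touches $\psi$ strictly from above at $m$, and that $H(m,\varphi(m),D^2\varphi(m))>0$. The cases $\tau=1$ and $\tau=0$ show that $\varphi$ is positive and strictly concave near $m$. For small $\delta>0$, replace $\psi$ by $\min(\psi,\varphi-\delta)$ in a small ball around $m$. The result is a nonnegative concave supersolution which is smaller than $\psi$ at $m$. This contradicts minimality.
\end{proof}

If $X$ and $Y$ are single-valued and $D^2\psi$ is negative definite, the equation reads
\[
\psi=\tr\big(Q(m)(-D^2\psi)^{-1}\big),
\]
where $Q(m)$ is the covariance at the saddle point. The games of \citet{DM96a} have unique optimal actions for both players \citep[Remark~2.5]{San}. Theorem~\ref{T_HJB} therefore gives convergence for all of them, without the hypothesis that a regular solution exists.

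\subsection{Two states}

Let $C=[0,1]$, with no assumption on $u$, $X$ or $Y$. Define
\[
\kappa(m)^2=\one_{\{u(m)=\Cav u(m)\}}\ \min_{y\in Y(m)}\max_{x\in X(m)}Q(x,y).
\]

\begin{theorem}\label{T_two}
We have $\sqrt n\,(v_n-\Cav u)\to\psi$ pointwise. Let $(\alpha,\beta)$ be a maximal open interval on which $\Cav u$ is affine, and suppose that $\kappa$ is not a.e.\ zero on it. There, $\psi$ is the unique positive solution, with locally absolutely continuous derivative, of
\begin{equation}\label{eq_ode}
\psi\,\psi''=-\kappa^2\quad\text{a.e.},\qquad\psi(\alpha+)=\psi(\beta-)=0 .
\end{equation}
Outside such intervals $\psi=0$.
\end{theorem}

\begin{proof}
Convergence is the case $d=1$ of Theorem~\ref{T_main}. If $p$ lies in no open interval on which $\Cav u$ is affine, optimality in \eqref{eq_v} forces $M_t=p$ for $t<1$, and $\psi(p)=0$. If $p$ lies in a maximal such interval $(\alpha,\beta)$, optimality means that $M_t$ belongs a.e.\ to the closed set $S=[\alpha,\beta]\cap\{u=\Cav u\}$. This set contains $\alpha$ and $\beta$, and on it the reward is $\kappa(M_t)\sigma_t$. If $\kappa=0$ a.e.\ on $(\alpha,\beta)$, the occupation times formula gives $\psi(p)=0$.

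Otherwise, minimise $\int_\alpha^\beta(\frac12w'^2-\kappa^2\log w)$ over nonnegative $w\in H^1_0(\alpha,\beta)$. A minimiser exists by the direct method. Nonnegative perturbations show that it is concave, hence positive, and so it solves \eqref{eq_ode}. It remains to show that any solution $w$ equals $\psi$.

Take an MVM in $\Mc^*$. Apply the It\^o-Tanaka formula to a function with second derivative $-\min(\kappa^2/w,\Lambda)$. Subtracting this function from $w$ leaves a concave function. Letting $\Lambda\to\infty$, we see that $w(M_t)+\frac12\int_0^t(\kappa^2/w)(M_s)\sigma_s^2\,\di s$ is a supermartingale. Here the integrand is read as zero at the absorbing endpoints. Integration by parts against $\sqrt{1-t}$ gives
\[
w(p)\ge\frac12\,\E\int_0^1\Big(\frac{w(M_t)}{\sqrt{1-t}}+\sqrt{1-t}\,\frac{\kappa(M_t)^2\sigma_t^2}{w(M_t)}\Big)\dt\ge\E\int_0^1\kappa(M_t)\sigma_t\dt .
\]
So $w\ge\psi$.

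Conversely, let $W$ be a Brownian motion started at $p$, with exit time $T$ from $(\alpha,\beta)$. Put
\[
A_r=\int_0^{r\wedge T}\frac{\kappa^2}{w^2}(W_s)\,\di s,\qquad r(t)=T\wedge\inf\{r\colon1-e^{-A_r}>t\},\qquad M_t=W_{r(t)} .
\]
This martingale takes values in $S$. The process $\int_0^{r(t)}\one_{\{\kappa(W_s)>0\}}\,\di W_s$ is a continuous martingale, orthogonal to the remaining part of $M$. Computing its quadratic variation gives $\kappa(M_t)\sigma_t\ge w(M_t)/\sqrt{1-t}$ a.e.\ on $\{r(t)<T\}$. Substituting $t=1-e^{-A_r}$,
\[
\psi(p)\ge\E\int_0^Te^{-A_r/2}\,\frac{\kappa^2}{w}(W_r)\,\di r=w(p),
\]
where the equality is It\^o's formula for $e^{-A_r/2}w(W_r)$.
\end{proof}

In the game of \citet{Zamir} one has $\kappa=1$ on $(0,1)$. The solution of \eqref{eq_ode} is then the standard normal density at its $p$-quantile, which is the theorem of \citet{MZ76}.

\subsection{A time-dependent game}

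We end with a game which is not almost fair, and in which the belief must follow a moving curve. Let $C$ be the closed unit disc, let $\mu$ be uniform on the unit circle $S^1$, and let $\varsigma(t)=(1+t)/2$. Player~1 chooses $(i,e)\in C\times S^1$, Player~2 chooses $j\in C$, and
\[
l=e\cdot(\theta-j)+2\varsigma(t)\big(2\theta\cdot i-|i|^2\big)-\big(4|j|^2j\cdot\theta-3|j|^4\big)-\varsigma(t)^2 .
\]
The two large brackets are tangent planes of $|\theta|^2$ and $|\theta|^4$. It follows that $u(t,m)=-(|m|^2-\varsigma(t))^2$ and $Y(t,m)=\{\delta_m\}$, so the game is regular. For $|m|<1$, the set $X(t,m)$ consists of the laws under which $i=m$ and $e$ is centred. Thus $Q$ ranges over all positive semidefinite matrices of trace one, and $c=|\sigma|$.

Let $M_0$ be uniform on the circle of radius $2^{-1/2}$, and let $\di M_t=M_t^\perp\,\di W_t/(\sqrt2\,|M_t|)$, where $\perp$ denotes rotation by a right angle. Then $|M_t|^2=\varsigma(t)$ and $M_1\sim\mu$. So $v=0$ and $\Psi\ge2^{-1/2}$. Every MVM in $\Mc^*$ satisfies $|M_t|^2=\varsigma(t)$ for $t<1$, hence $\E\int_0^1|\sigma_t|^2\dt\le1/2$. Therefore $\Psi=2^{-1/2}$, and Theorem~\ref{T_main} gives $v_n\sim(2n)^{-1/2}$.

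\appendix

\section{Martingale representation of the value}\label{S_app}

\begin{proof}[Proof of Lemma~\ref{L_rep}]
Let $\underline v\le\overline v$ be the lower and upper values of the $n$-stage game, and let $V_1$ and $V_2$ be the suprema in \eqref{eq_plan} and \eqref{eq_filt}. We show that $\overline v\le V_1\le\underline v$ and $V_1\le V_2\le\overline v$.

Given a plan, Player~1 can draw all his actions from their conditional law given $\theta$, and ignore his opponent. Her action at stage $k$ is then a function of $i_1,\dots,i_{k-1}$ and independent randomness. This gives $V_1\le\underline v$.

Next, restrict Player~2 to strategies given by continuous maps $y_k\colon I^{k-1}\to\Pc(J)$. Against such a strategy, the payoff of any strategy of Player~1 depends only on the plan it induces, and equals
\[
\frac1n\sum_k\E\big[l(\theta,t_k,i_k,y_k(i_1,\dots,i_{k-1}))\big].
\]
This is affine in $(y_k)$, and it is affine and continuous on the compact convex set of plans. By the minimax theorem of \citet{Fan}, the infimum over $(y_k)$ and the maximum over plans can be interchanged. For a fixed plan the infimum is the sum in \eqref{eq_plan}, as one sees by using a finite net in $J$ and approximating measurable maps by continuous ones. Hence $\overline v\le V_1$.

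Taking $\Gc_k=\sigma(i_1,\dots,i_k)$ shows that $V_1\le V_2$.

Finally, fix a filtration and a behaviour strategy of Player~2. Player~1 draws $(m_0,\dots,m_n)$ from its conditional law given $\theta$. At stage $k$ he computes her mixed action $y_k$ from the public history, and plays a measurable maximiser $i_k$ of $l(m_k,t_k,\cdot,y_k)$. Given her earlier randomisations, $y_k$ is $\Gc_{k-1}$-measurable and $i_k$ is $\Gc_k$-measurable. The expected payoff at this stage is therefore $\E[f(m_k,t_k,y_k)]$, which is at least the $k$-th term of \eqref{eq_filt}. Thus $V_2\le\overline v$.
\end{proof}

\end{document}
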